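\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30truemm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypV}{Hypothesis (V)}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Haus}{\dim_{\mathrm H}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}

\title[Linear equations in Piatetski-Shapiro sequences]{Dimension and measure of the exponents for which $ax+by=cz$ is solvable in a Piatetski-Shapiro sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11K55, Secondary: 11D04, 11J83}
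\keywords{Piatetski-Shapiro sequence, Hausdorff dimension, Diophantine equation, Kloosterman sum, Vojta's conjecture}

\begin{document}
\begin{abstract}
Let $\PS(\alpha)$ be the set of the integers $\lfloor n^\alpha\rfloor$. We consider the exponents $\alpha\in[s,t]$, where $2<s<t$, for which $ax+by=cz$ has infinitely many pairwise distinct solutions in $\PS(\alpha)$. Assuming Vojta's height inequality, we show that their Hausdorff dimension is exactly $\min\{1,3/s\}$, for all $a,b,c$ and all $s>2$. Unconditionally, we prove the upper bound, a lower bound larger than $2/s$, and solvability for almost every $\alpha$ in an explicit interval beyond $2$. This interval reaches $2.28$ for every equation, $2.43$ for $x+y=z$, and $2.54$ for arithmetic progressions of length $3$.
\end{abstract}
\maketitle

\section{Introduction}
For a non-integral $\alpha>1$, let $\PS(\alpha)=\{\lfloor n^\alpha\rfloor\colon n\in\mathbb N\}$ be the set of terms of the Piatetski-Shapiro sequence. Fix $a,b,c\in\mathbb N$. The equation
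\begin{equation}\label{eq:main}
ax+by=cz
\end{equation}
is called \textit{solvable} in $\PS(\alpha)$ if it has infinitely many solutions in $\PS(\alpha)^3$ with $x,y,z$ pairwise distinct. For $2<s<t$, let $\cS(s,t)$ be the set of non-integral $\alpha\in[s,t]$ for which this happens.

Matsusaka and Saito \cite{MS} gave a positive lower bound for the Hausdorff dimension $\Haus\cS(s,t)$, of order $s^{-3}$. Saito \cite{Saito22} raised it to $2/s$ when $\gcd(a,c)\mid b$ and $a>b$. In \cite{Saito26} he proved the upper bound $3/s$ when $\min\{a,b\}\ge c$ or $a+b<c$, and the upper bound $6/(s-4)$ for all coefficients when $s>10$. He conjectured that $3/s$ is the true value, under suitable conditions on the coefficients.

Our first result determines the dimension for all coefficients and in the whole range $s>2$. Its lower bound depends on the following statement, in which $h$ denotes a logarithmic Weil height.

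\begin{hypV}
Let $X$ be a smooth projective variety over $\mathbb Q$ with canonical divisor $K_X$, let $A$ be an ample divisor, and let $\epsilon>0$. Then $h_{K_X}(P)\le\epsilon h_A(P)+O(1)$ for all $P\in X(\mathbb Q)$ outside a proper Zariski closed subset.
\end{hypV}

This is the case of the zero divisor in Vojta's conjecture \cite[Conjecture~3.4.3]{Vojta87}, and also in its truncated form \cite[Conjecture~2.3]{Vojta98}. As reported in \cite[Section~1.3]{HMPY}, OpenAI has announced a proof of the truncated form. We have not examined that proof, so we keep (V) as a hypothesis.

\begin{theorem}\label{thm:exact}
For all $a,b,c\in\mathbb N$ and $2<s<t$, we have $\Haus\cS(s,t)\le 3/s$. If \textup{(V)} holds, then
\[
\Haus\cS(s,t)=\min\{1,\,3/s\}.
\]
\end{theorem}

The remaining results are unconditional. The first exceeds the lower bounds of \cite{MS,Saito22} for every $s>2$.

\begin{theorem}\label{thm:lower}
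For all $a,b,c\in\mathbb N$ and $2<s<t$, we have
\[
\Haus\cS(s,t)\ge
\begin{cases}
\min\left\{1,\ \dfrac{16}{7s}\right\}&\text{if $a=b=c$},\\[10pt]
\min\left\{1,\ \dfrac3s-\dfrac4{s(2s+1)}\right\}&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:ae}
The equation \eqref{eq:main} is solvable in $\PS(\alpha)$ for Lebesgue-almost every $\alpha\in(2,\alpha^*)$, where
\[
\alpha^*=
\begin{cases}
28/11=2.545\ldots&\text{if $a+b=c$},\\
(37+\sqrt{977})/28=2.437\ldots&\text{if $a=c$ or $b=c$},\\
(5+\sqrt{17})/4=2.280\ldots&\text{otherwise}.
\end{cases}
\]
In particular, the formula of Theorem~\ref{thm:exact} holds without \textup{(V)} for $2<s<\alpha^*$.
\end{theorem}

Taking $(a,b,c)=(1,1,2)$ here and in the upper bound of Theorem~\ref{thm:exact} gives

\begin{corollary}
The number of arithmetic progressions of length $3$ in $\PS(\alpha)$ is infinite for almost every $\alpha\in(2,28/11)$, and finite for almost every $\alpha>3$.
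\end{corollary}

Finiteness for almost every $\alpha>10$ is due to Saito \cite{Saito26}. For $x+y=z$, Glasscock \cite[Question~6]{Glasscock} asked whether some threshold separates almost sure solvability from almost sure unsolvability. By the work of Frantzikinakis and Wierdl \cite{FW} and of Saito \cite{Saito26}, such a threshold must lie in $[2,3]$, and Saito conjectures that it is $3$. Theorem~\ref{thm:ae} confines it to $[2.437,3]$. We do not settle this question: even under (V), we obtain only full dimension, and not full measure, between $\alpha^*$ and $3$.

Section~\ref{sec:prep} lists the known results that we use. Section~\ref{sec:I} removes the integer parts and proves the upper bound. Section~\ref{sec:II} is the only one in which we apply (V). Sections~\ref{sec:III} and~\ref{sec:IV} contain the second moment estimates behind Theorems~\ref{thm:lower} and~\ref{thm:ae}. The theorems are deduced in Section~\ref{sec:proofs}.

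\begin{notation}
We write $e(x)=\exp(2\pi\sqrt{-1}x)$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. An interval $I$ has length $|I|$, and $mI$ is the concentric interval of length $m|I|$. The height of $(u_1,\dots,u_n)\in\mathbb Q^n$ is the multiplicative height of $(u_1:\dots:u_n:1)$. Irreducible means irreducible over $\mathbb Q$. The letter $N$ is a large integer, and implied constants may depend on all data fixed before $N$. We write $X\lesssim Y$ if $X\ll_\epsilon N^\epsilon Y$ for every $\epsilon>0$.
\end{notation}

\section{Preparations}\label{sec:prep}
We begin with three facts on exponential sums.

\begin{lemma}[{\cite[Theorems~5.11 and 5.13]{Titchmarsh}}]\label{lem:vdc}
Let $k\ge3$ and $M\ge1$. If $f$ is real and smooth, and $|f^{(k)}|\asymp\lambda$ on an interval $I$ of length at most $M$, then
\[
\sum_{n\in I}e(f(n))\ll_k M\lambda^{1/(2^k-2)}+M^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
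\]
\end{lemma}

\begin{lemma}\label{lem:minorant}
Let $g_1,\dots,g_n$ be real continuous functions and $K\ge3$ an integer. Let $\chi\ge0$ be integrable, with $\chi\ge1$ on an interval $I$. The set of $\theta\in I$ such that $\|g_j(\theta)\|>1/K$ for all $j$ has measure at most
\[
\frac{36}{n^2}\sum_{1\le k,k'\le K}\Bigl|\sum_{j,j'}\int\chi(\theta)\,e\bigl(kg_j(\theta)-k'g_{j'}(\theta)\bigr)\,d\theta\Bigr|.
\]
\end{lemma}
\begin{proof}
Selberg's minorant of degree $K$ for $[-1/K,1/K]$ has mean at least $1/K$, and its Fourier coefficients are at most $3/K$ in modulus \cite[Chapter~1]{Montgomery}. So there are constants $|c_k|\le1$ such that $|\sum_{k=1}^Kc_k\sum_je(kg_j(\theta))|\ge n/6$ on the set in question. Square this and integrate against $\chi$.
\end{proof}

The Kloosterman sums $S(m,n;q)=\sum_{z\bmod q,\ (z,q)=1}e((mz+n\bar z)/q)$ satisfy Selberg's identity, proved in \cite{Kuznetsov}:
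\begin{equation}\label{eq:selberg}
S(m,n;q)=\sum_{d\mid(m,n,q)}d\,S(mn/d^2,1;q/d).
\end{equation}

Next come two bounds for rational points.

\begin{lemma}[Heath-Brown {\cite[Theorem~3]{HB}}]\label{lem:HB}
An irreducible plane curve of degree $d$ has $O_{d,\epsilon}(N^{2/d+\epsilon})$ rational points of height at most $N$.
\end{lemma}

\begin{lemma}[Vaughan and Velani]\label{lem:VV}
Let $g$ be a $C^2$ function on a compact interval, with $g''$ nowhere zero, and let $\delta>0$. There are $O(\delta N^3+N^{4/3})$ integer triples with $1\le z\le N$ and $|y/z-g(x/z)|\le\delta$.
\end{lemma}
\begin{proof}
By \cite[Theorem~1]{VV}, for $0<\xi<1/2$ there are $O(\xi N^2+\xi^{-1/2}N)$ pairs with $\|zg(x/z)\|<\xi$. Take $\xi=\delta N+N^{-2/3}$. If this is at least $1/2$, the claim is trivial.
\end{proof}

Lower bounds for the dimension will come from the last two lemmas.

\begin{lemma}[Mass transference principle \cite{BV}]\label{lem:MTP}
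Let $0<d\le1$, and let $r_i>0$ tend to $0$. If almost every point of an interval $J$ lies in infinitely many of the intervals $[x_i-r_i^d,x_i+r_i^d]$, then the set of points of $J$ lying in infinitely many $[x_i-r_i,x_i+r_i]$ has Hausdorff dimension at least $d$.
\end{lemma}

\begin{lemma}[{\cite[Example~4.6]{Falconer}}]\label{lem:Cantor}
In the construction of a Cantor set, suppose that each interval of level $k-1$ contains at least $m_k\ge2$ intervals of level $k$, with gaps at least $\delta_k$, where $\delta_k>\delta_{k+1}>0$. Then the Hausdorff dimension of the set is at least
\[
\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\delta_k)}.
\]
\end{lemma}

\section{Lemmas I}\label{sec:I}
For a pairwise distinct triple $P=(x,y,z)\in\mathbb N^3$, put
\[
F_P(\alpha)=ax^\alpha+by^\alpha-cz^\alpha.
\]
This function has at most two zeros, since $z^{-\alpha}F_P(\alpha)$ is strictly convex. We pass from small values of $F_P$ to solutions of \eqref{eq:main} by dilating $P$. This device comes from \cite[Lemma~3.3]{MS}, and small dilations were used in \cite{Saito22}.

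\begin{lemma}\label{lem:floor}
There is $H_0=H_0(a,b,c)$ with the following property. Let $\alpha>2$ be non-integral and $\epsilon>0$. Suppose that infinitely many pairwise distinct triples $P$ satisfy $|F_P(\alpha)|\le(x+y+z)^{-\epsilon}$ and
\begin{equation}\label{eq:indep}
|h_1x^\alpha+h_2y^\alpha|\ge1\qquad(h_1,h_2\in\mathbb Z,\ 0<\max\{|h_1|,|h_2|\}\le H_0).
\end{equation}
Then \eqref{eq:main} is solvable in $\PS(\alpha)$.
\end{lemma}
\begin{proof}
Put $M=(x+y+z)^{\epsilon/(2\alpha)}$ and $L=(h_1x^\alpha+h_2y^\alpha)/c$. Then $1/c\le|L|\le M^{O(1)}$. For large $M$, the integer $k$ with $M^{-3}<|L|M^{\alpha-k}\le M^{-2}$ is therefore bounded and at least $4$. Since $3/(2^k-2)<2^{2-k}$, Lemma~\ref{lem:vdc} gives $\sum_{M<n\le2M}e(Ln^\alpha)=o(M)$.

Let $\rho=1/(4c(a+b))$. If $H_0$ is large in terms of $\rho$, the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem~1.21]{DT} now provides $n\in(M,2M]$ such that
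\[
(nx)^\alpha=c(X+\xi),\quad (ny)^\alpha=c(Y+\xi'),\qquad X,Y\in\mathbb Z,\quad \xi,\xi'\in[\rho,2\rho].
\]
Then $(nz)^\alpha=aX+bY+a\xi+b\xi'+o(1)$. So the three integer parts are $cX$, $cY$ and $aX+bY$. They are pairwise distinct and solve \eqref{eq:main}.
\end{proof}

Let $J\subset(2,\infty)$ be a compact interval. We call a pair $(\sigma,\kappa)$ of positive numbers \textit{admissible} on $J$ if there are finite sets $\cP_N$ of pairwise distinct triples such that:
\begin{itemize}
\item[(C1)] uniformly on $\cP_N$ as $N\to\infty$, we have $x\to\infty$, $x+y+z\le N^{O(1)}$, and either $y/x\to0$ or $y/x\to1$;
\item[(C2)] $F_P'\ll N^\kappa$ on $J$ for all $P\in\cP_N$;
\item[(C3)] for almost every $\alpha\in J$ there are infinitely many $N$ such that some $F_P$ with $P\in\cP_N$ has a zero within $O(N^{-\sigma})$ of $\alpha$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
If $(\sigma,\kappa)$ is admissible on $[s,t]$, then $\Haus\cS(s,t)\ge\min\{1,\sigma/\kappa\}$. If also $\sigma>\kappa$, then $\cS(s,t)$ has full measure in $[s,t]$.
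\end{lemma}
\begin{proof}
Condition (C1) implies \eqref{eq:indep} for large $N$. Let $\kappa'>\kappa$. By (C2) and Lemma~\ref{lem:floor}, $\cS(s,t)$ contains every non-integral $\alpha\in(s,t)$ which, for infinitely many $N$, is within $N^{-\kappa'}$ of a zero of some $F_P$ with $P\in\cP_N$. If $\sigma>\kappa$, choose $\kappa'<\sigma$ and use (C3). Otherwise apply Lemma~\ref{lem:MTP} with any $d<\sigma/\kappa'$.
\end{proof}

The following strictly convex function on $[0,1]$ controls the size of $F_P'$ near a zero:
\[
E(p)=p\log\frac{cp}a+(1-p)\log\frac{c(1-p)}b.
\]

\begin{proposition}\label{prop:upper}
For $3<s<t$ we have $\Haus\cS(s,t)\le3/s$.
\end{proposition}
\begin{proof}
We use the natural covering, as in \cite{Saito26}. Fix $d\in(3/s,1)$. Suppose that $x,y,z$ are pairwise distinct, $N<z\le2N$, and $a\lfloor x^\alpha\rfloor+b\lfloor y^\alpha\rfloor=c\lfloor z^\alpha\rfloor$ with $\alpha\in[s,t]$. Then $x,y\ll N$. With $u=x/z$ and $v=y/z$, the convex function $\Phi(\alpha)=au^\alpha+bv^\alpha-c$ satisfies
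\[
|\Phi(\alpha)|\le\delta:=(a+b+c)N^{-s}.
\]
It suffices to cover all these $\alpha$ by intervals $I$ with $\sum|I|^d\ll N^{-\epsilon}$ for some $\epsilon>0$, and then to sum over powers $N$ of $2$.

For a fixed triple, the set where $|\Phi|\le\delta$ and $|\Phi'|\ge\mu$ lies in two intervals of length $O(\delta/\mu)$. Put $p=au^\alpha/(au^\alpha+bv^\alpha)$. Then
\[
\alpha\log u=\log\frac{cp}a+O(\delta),\quad \alpha\log v=\log\frac{c(1-p)}b+O(\delta),\quad \alpha\Phi'(\alpha)=cE(p)+O(\delta).
\]
The $\alpha$ for which $p$ is outside a fixed small neighbourhood of the zeros of $E$ thus contribute $O(N^3\delta^d)$. Now let $p$ be near a zero $p_0$, and let $H$ be the dyadic size of $|x-z|$, so that $1\le H\ll N$.

\textbf{Step 1.} Let $p_0=1$, so that $a=c$. (The case $p_0=0$ is symmetric.) Then $|\Phi'|\gg1-p\asymp H/N$. Each $H$ contributes $\ll N^2H(\delta N/H)^d\ll N^3\delta^d$.

\textbf{Step 2.} Let $0<p_0<1$ and $a+b=c$. Then $p_0=a/c$ and $|\Phi'|\gg(p-p_0)^2\asymp(H/N)^2$. Taylor's formula gives $ax+by-cz\ll H^2/N$. Each $H$ therefore contributes
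\[
\ll NH(1+H^2/N)(\delta N^2/H^2)^d\ll N^3\delta^d.
\]

\textbf{Step 3.} Let $0<p_0<1$ and $a+b\ne c$. The two logarithms in $E(p_0)$ are then non-zero and have opposite signs. Hence $E'(p_0)\ne0$. Also $u$ stays away from $0$ and $1$, so $\Phi''\gg1$ on $[s,t]$. If $|\Phi'(\alpha)|\le2\mu$ with $\mu\ge\delta^{1/2}$, then $p-p_0\ll\mu$, and
\[
\alpha\bigl(p_0\log u+(1-p_0)\log v\bigr)=p_0\log\frac p{p_0}+(1-p_0)\log\frac{1-p}{1-p_0}+O(\delta)\ll\mu^2.
\]
By Lemma~\ref{lem:VV} for the curve $v=u^{-p_0/(1-p_0)}$, this allows $O(\mu^2N^3+N^{4/3})$ triples. The set where $|\Phi'|\le\delta^{1/2}$ has length $O(\delta^{1/2})$. Summing over dyadic $\mu$ with $\delta^{1/2}\le\mu\ll1$, we get a contribution
\[
\ll\sum_\mu(\mu^2N^3+N^{4/3})(\delta/\mu)^d\ll N^3\delta^d+N^{4/3}\delta^{d/2}.
\]
Since $sd>3$, all contributions are bounded by a negative power of $N$.
\end{proof}

\section{Lemmas II}\label{sec:II}
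There are about $N^3$ triples $P$ of size $N$. In this section we show, under (V), that the zeros of most $F_P$ are almost as well spaced as this number permits. The first lemma plays the role that the determinant method plays in \cite{BP,HB}. Silverman \cite{Silverman} and McKinnon \cite{McKinnon} applied Vojta's conjecture to blow-ups, and the passage to a high power of a variety is familiar from \cite{CHM}.

\begin{lemma}\label{lem:vojta}
Assume \textup{(V)}. Let $m\in\mathbb N$, $C\ge1$ and $0<\eta<1$. There is $d_0$ such that the following holds for all large $N$. Let $L$ be a real polynomial in two variables, of degree at most $m$, with coefficients in $[-C,C]$. Let $\Sigma$ be the set of rational $(\tau,u,v)\in[-C,C]^3$ such that $\tau$ has height at most $N^{\eta/4}$, $(u,v)$ has height at most $CN$, and
\[
|v-L(\tau,u)|\le CN^{-3-\eta}.
\]
Then some non-zero polynomial over $\mathbb Q$ of degree at most $d_0$ vanishes on $\Sigma$.
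\end{lemma}
\begin{proof}
Put $n=(m+1)(m+2)/2$, and fix $k$ so large that
\begin{equation}\label{eq:k}
(k-1)(3+\eta)\ge5(n+1)+k(3+\eta/2)+1.
\end{equation}
Let $X=\mathbb P^n\times(\mathbb P^1\times\mathbb P^2)^k$. A point of its standard affine chart $U$ consists of a polynomial $L_1$ of degree at most $m$ and $k$ points $(\tau_i,u_i,v_i)$. The equations $v_i=L_1(\tau_i,u_i)$ define a smooth subvariety $Y\subset U$ of codimension $k$. By resolution of singularities, there is a birational morphism $\pi\colon\widetilde X\to X$, with $\widetilde X$ smooth and projective, which over $U$ is the blow-up of $Y$. Let $\mathcal E$ be the closure of the exceptional divisor of this blow-up. As $X$ is smooth, $K_{\widetilde X}-\pi^*K_X-(k-1)\mathcal E$ is effective.

Let $\mathcal L$ be the set of $L_1$ whose coefficients lie in $N^{-5}\mathbb Z$ and differ from those of $L$ by at most $N^{-4}$. Take $Q\in\mathcal L\times\Sigma^k$ outside the image of the exceptional locus of $\pi$, and put $\widetilde Q=\pi^{-1}(Q)$. Since $K_{\mathbb P^j}=\mathcal O(-j-1)$,
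\[
h_{K_X}(Q)\ge-\bigl(5(n+1)+k(3+\eta/2)\bigr)\log N-O(1).
\]
The point $Q$ lies in a fixed compact subset of $U(\mathbb R)$. Keeping only the archimedean local height, we get
\[
h_{\mathcal E}(\widetilde Q)\ge-\log\max_i|v_i-L_1(\tau_i,u_i)|-O(1)\ge(3+\eta)\log N-O(1).
\]
By \eqref{eq:k}, it follows that $h_{K_{\widetilde X}}(\widetilde Q)\ge\log N-O(1)$. On the other hand, $h_A(\widetilde Q)\ll\log N$ for a fixed ample divisor $A$. So (V) places $\widetilde Q$ in a fixed proper closed subset when $N$ is large.

Consequently a non-zero polynomial $G$ on $U$, independent of $N$ and $L$, vanishes on $\mathcal L\times\Sigma^k$. Let $d_0$ be its degree. As $\mathcal L$ is a grid with more than $d_0$ points on each side, $G(L_1,\cdot)\ne0$ for some $L_1\in\mathcal L$. If the lemma failed, we could then substitute $k$ points of $\Sigma$ one at a time and keep the polynomial non-zero. This is a contradiction.
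\end{proof}

\begin{lemma}\label{lem:box}
Let $J\subset(2,\infty)$ be an open interval and $D\in\mathbb N$, and put $n=(D+1)(D+2)/2$. There are a closed square $\cB\subset(0,\infty)^2$ and a function $f$ with values in $J$, analytic near $\cB$, such that $au^f+bv^f=c$ and the following hold.
\begin{enumerate}
\item On $\cB$ we have $\partial f/\partial v\ne0$, the numbers $u,v,1$ are distinct, and $h_1u^f+h_2v^f\ne0$ for $h_1,h_2$ as in \eqref{eq:indep}.
\item Let $\vartheta(u,v)$ be the slope of the level curve of $f$ through $(u,v)$. Let $Q$ be a real polynomial of degree at most $D$ whose largest coefficient has modulus $1$. For every $u$ and $0<\xi<1$, the set of $v$ with $(u,v)\in\cB$ and $|Q(v,\vartheta(u,v))|\le\xi$ is covered by $O(1)$ intervals of length $O(\xi^{1/n})$, uniformly in $Q$ and $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\alpha_0\in J$ and an irrational $p_0\in(0,1)$ with $E(p_0)\ne0$. Define $u_0,v_0$ by $au_0^{\alpha_0}=cp_0$ and $bv_0^{\alpha_0}=c(1-p_0)$. At this point the $\alpha$-derivative of $au^\alpha+bv^\alpha$ is $cE(p_0)/\alpha_0\ne0$. So the implicit function theorem gives $f$, and (1) holds near $(u_0,v_0)$.

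Fix $u$ and put $p=au^f/c$. This is a non-constant function of $v$, and
\[
\vartheta=-\frac vu\cdot\frac p{1-p},\qquad \log v=\log u\cdot\frac{\log(c(1-p)/b)}{\log(cp/a)}.
\]
If $\vartheta$ were algebraic in $v$, then $v$ and $d(\log v)/dp$ would be algebraic in $p$. But analytic continuation around $p=1$ gives the latter infinitely many branches. So $\vartheta$ is transcendental in $v$, and the Wronskian in $v$ of the $n$ functions $v^i\vartheta^j$ $(i+j\le D)$ is not identically zero.

Choose $\cB$ on which this Wronskian has no zero. By compactness, the range of $v$ splits into $O(1)$ intervals, on each of which one derivative of $Q(v,\vartheta(u,v))$ of order $j<n$ is $\gg1$ in modulus. On such an interval the sublevel set has $O(1)$ components by Rolle's theorem. Taking $j$-th differences shows that each has length $O(\xi^{1/n})$.
\end{proof}

Let $\cQ_N$ be the set of $(x/z,y/z)\in\cB$ with $\gcd(x,y,z)=1$ and $N/2<z\le N$.

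\begin{proposition}\label{prop:spacing}
Assume \textup{(V)} and let $0<\eta<1/10$. If $D$ in Lemma~\ref{lem:box} is large in terms of $\eta$, then we can remove $o(N^3)$ points from $\cQ_N$ so that every interval of length $N^{-3}$ contains $f(P)$ for only $O(N^{3\eta})$ of the remaining points $P$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We fix the parameters. Suppose that an irreducible curve of degree $d\le3/\eta$ has more than $d^2$ rational points of height at most $N^2$. By B\'ezout's theorem, these points determine its equation. By Cramer's rule, there is $B=B(\eta)$ such that, if the curve is smooth with finite slope $\rho$ at one of these points $(u,v)$, then $(v,\rho)$ has height at most $N^B$. Take $D\ge32B/\eta$, and let $n,\cB,f,\vartheta$ be as in Lemma~\ref{lem:box}. Then put
\[
\epsilon=\min\{\eta,1/(2n)\},\quad m=\lceil4/\epsilon\rceil,\quad \delta=N^{-3-\eta},\quad M=\lfloor N^{\eta/4}\rfloor.
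\]
Finally, let $d_0$ be given by Lemma~\ref{lem:vojta} for $m$, $\eta$ and a large constant $C$. It is essential that $D$ does not depend on $d_0$.

\textbf{Step 2.} Partition $\cQ_N$ into \textit{cells} by confining $f$ to an interval of length $\delta$ and $u$ to an interval of length $N^{-\epsilon}$. The level curve $f=\alpha$ is the graph of $\phi(\alpha,u)=((c-au^\alpha)/b)^{1/\alpha}$. Its Taylor polynomial $L(u)$ of degree $m$ at a point of a cell satisfies
\[
v=L(u)+O(\delta),\qquad \vartheta(u,v)=L'(u)+O(\delta)
\]
throughout that cell. In particular, the points of a cell have distinct $u$-coordinates, and these are at least $N^{-2}$ apart.

Apply Lemma~\ref{lem:vojta} to this $L$, and specialize $\tau$ to a value $i/M$ with $0\le i<M$ at which the resulting polynomial does not vanish identically. This shows that the cell lies on a curve of degree at most $d_0$. Call an irreducible component \textit{rich} if it contains at least $N^\eta$ points of the cell. We remove from each cell the points on its rich components. At most $d_0N^\eta$ points remain in each cell, and an interval of length $N^{-3}$ involves $O(N^{\eta+\epsilon})$ cells. So it only remains to count the removed points.

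\textbf{Step 3.} A rich component has degree at most $3/\eta$ by Lemma~\ref{lem:HB}. Apart from $O(1)$ points, its real locus consists of $O(1)$ smooth graphs $v=g(u)$ on which $(g-L)'$ is monotone. If a point $P$ of the cell lies between two others on one graph, comparison with the two difference quotients gives $(g-L)'\ll\delta N^2$ at $P$. Hence, with $O(1)$ exceptions in each cell, a removed point $P$ is a smooth point of a rich component whose slope $\rho$ at $P$ satisfies
\begin{equation}\label{eq:slope}
\rho=\vartheta(P)+O(N^{-1}).
\end{equation}
Call these points \textit{tangential}. Only $O(N^{3-\eta})$ cells have a rich component, so it suffices to show that there are $o(N^3)$ tangential points.

\textbf{Step 4.} Put $w=\lfloor N^{1-\epsilon}/M\rfloor$. The triples representing $\cQ_N$ are covered by $O(N^3/M)$ progressions $(x,y+iw,z)$, $0\le i<M$. Fix one. Its points are
\[
P_i=(u_0,v_i),\qquad v_i=v_0+\omega i/M,\qquad \omega=Mw/z\asymp N^{-\epsilon}.
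\]
Let $\mathcal T$ be the set of $i$ for which $P_i$ is tangential, with rich component $C_i$ and slope $\rho_i$. We show that $\#\mathcal T=o(M)$, uniformly in the progression.

For $0\le\tau\le1$ and $|u-u_0|\le N^{-\epsilon}$, the function $\phi(f(u_0,v_0+\omega\tau),u)$ differs by $O(N^{-4})$ from a polynomial of degree at most $m$ with bounded coefficients. By Lemma~\ref{lem:vojta}, a single polynomial $G\ne0$ of degree at most $d_0$ vanishes at $(i/M,u,v)$ whenever $i\in\mathcal T$ and $(u,v)$ is in the cell of $P_i$. By B\'ezout's theorem, $G(i/M,\cdot,\cdot)$ vanishes on $C_i$.

Let $G_0(\tau,X,Y)$ be the lowest non-zero homogeneous part, with respect to $(X,Y)$, of $G(\tau,u_0+X,v_0+\omega\tau+Y)$. Expanding along $C_i$ at $P_i$ gives $G_0(i/M,1,\rho_i)=0$. Since $G_0(\tau,1,\rho)$ is a non-zero polynomial, the rational points $(v_i,\rho_i)$ with $i\in\mathcal T$ lie on a curve of bounded degree.

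These points have height at most $N^B$. By Lemma~\ref{lem:HB}, a component of degree greater than $D$ contains $O(N^{\eta/8})$ of them. On a component $Q=0$ of degree at most $D$, with $Q$ normalized, \eqref{eq:slope} gives $Q(v_i,\vartheta(P_i))\ll N^{-1}$. By Lemma~\ref{lem:box}(2), this holds for $O(1+MN^{\epsilon-1/n})$ values of $i$. Both bounds are $o(M)$.
\end{proof}

\section{Lemmas III}\label{sec:III}
We turn to the unconditional results. The triples used here have zeros that are, after a change of variable, small perturbations of fractions $z/x$. Two such zeros can be close only if $zx'-z'x$ is small. We count these pairs with Kloosterman sums.

\begin{lemma}\label{lem:kloost}
Let $K\ge1$ and $1\le R_1\le R$, and let $|c_x|\le1$ be supported on $N/2\le x\le3N$. Then
\[
\sum_{0<|k|\le K}\ \sum_{\substack{|h|,|m|\le R\\(h,m)\ne(0,0)}}\ \sum_{|j|\le R_1}\Bigl|\sum_xc_xS(h,mk;x)\,e\Bigl(\frac{jx}{4N}\Bigr)\Bigr|^2\ll_\epsilon(RK)^\epsilon(R^2R_1KN^2+N^4).
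\]
\end{lemma}
\begin{proof}
If $hm=0$, the inner sum is $O(N(RK)^\epsilon)$, because $|S(n,0;x)|\le\gcd(n,x)$. These terms are acceptable. By \eqref{eq:selberg}, Cauchy's inequality and the divisor bound, the others contribute
\[
\ll(RK)^\epsilon\sum_{d\le\min\{R,3N\}}d^2\sum_{|n|\le X}\sum_{|j|\le R_1}\Bigl|\sum_qc_{dq}S(n,1;q)\,e\Bigl(\frac{jdq}{4N}\Bigr)\Bigr|^2,\qquad X=\frac{R^2K}{d^2}.
\]
Insert weights $W(n/X)W(j/R_1)$, where $W\ge0$ is a Schwartz function with $W\ge1$ on $[-1,1]$ and with Fourier transform supported in $[-1/8,1/8]$. Open the square and the Kloosterman sums, and apply Poisson summation. The sum over $n,j$ is then $O(XR_1)$ times the number of pairs of reduced fractions modulo $1$ with
\[
q_1,q_2\asymp Q:=N/d,\qquad |q_1-q_2|\ll Q/R_1,\qquad \|z_1/q_1-z_2/q_2\|\le1/X.
\]
There are $O(Q^2)$ pairs of equal fractions. For given $q_1,q_2$, the difference is a multiple of $1/\operatorname{lcm}(q_1,q_2)$, and each value modulo $1$ occurs at most $\gcd(q_1,q_2)$ times. So each $(q_1,q_2)$ gives $O(Q^2/X)$ unequal pairs. The term of index $d$ is therefore
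\[
\ll d^2(XR_1Q^2+R_1Q^3+Q^4)=d^{-2}(R^2R_1KN^2+N^4)+d^{-1}R_1N^3.
\]
Sum over $d$ and use $R_1N^3\le R_1^2N^2+N^4$.
\end{proof}

Let $\|g\|_{(i)}$ be the sum of the $L^2$ norms of the derivatives of $g$ of order at most $i$. Fix a smooth function $0\le\chi_1\le1$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$.

\begin{lemma}\label{lem:matrices}
Let $1\le K,D\le N^2$. For $0<|k|\le K$, let $g_k(\lambda,r,u)$ be smooth and supported in a fixed box with $1/2\le u\le3$. Suppose that
\[
\sum_k\|g_k\|_{(0)}^2\le\Gamma_0^2,\qquad \sum_k\|g_k\|_{(i)}^2\le D^{2i}\Gamma^2\quad(i=1,2).
\]
Then, with $\nu=3$ and Euler's function $\varphi$,
\[
\sum_{k,x}\Biggl(\ \sum_{\substack{z,x'\in\mathbb Z,\ (z,x)=1\\ zx'\equiv k\bmod x}}g_k\Bigl(\frac zx,\frac{x'}x,\frac xN\Bigr)-\varphi(x)\iint g_k\Bigl(\lambda,r,\frac xN\Bigr)d\lambda\,dr\Biggr)\lesssim NK^{1/2}D^{\nu/2}\Gamma+N^2\Gamma_0.
\]
If every $g_k$ is $\chi_1(u)$ times a function of $(\lambda,r)$, this holds with $\nu=2$.
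\end{lemma}
\begin{proof}
Periodize $g_k$ with periods $1,1,4$, and let $\widehat g_k(h,m,j)$ be its Fourier coefficients. The left-hand side equals
\[
\sum_k\sum_{(h,m)\ne(0,0)}\sum_j\widehat g_k(h,m,j)\sum_{N/2\le x\le3N}S(h,mk;x)\,e\Bigl(\frac{jx}{4N}\Bigr).
\]
By Cauchy's inequality, Parseval's identity and Lemma~\ref{lem:kloost} with $R_1=R$, the frequencies of dyadic size $R$ contribute
\[
\ll(RK)^\epsilon(NK^{1/2}R^{\nu/2}+N^2)\min\{\Gamma_0,\ D\Gamma/R,\ D^2\Gamma/R^2\}.
\]
Sum over $R$, splitting at $R=D$ for the first term and at $R=DN$ for the second. For the last assertion, expand in $(\lambda,r)$ only, and take $c_x=\chi_1(x/N)$ and $R_1=1$.
\end{proof}

\begin{proposition}\label{prop:farey}
Let $B>0$ and $\omega$ be smooth functions near a compact interval $\Lambda\subset(0,\infty)$. Suppose that either $\omega>2$ and $\nu=3$, or $\omega\equiv2$, $B'\ne0$ and $\nu=2$. Let $0<\eta<1$ and $Y=N^\eta$. Assume that for some $\epsilon>0$ and all $\lambda\in\Lambda$, the number $K=N^2(Y/N)^{\omega(\lambda)}$ satisfies
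\begin{equation}\label{eq:KY}
K\ge N^\epsilon,\qquad K^{\nu+1}Y^{\nu-1}\le N^{2-\epsilon}.
\end{equation}
Then almost every point of $\Lambda$ is, for infinitely many $N$, within $\delta=1/(N^2Y)$ of a number
\[
\xi(x,y,z)=\frac zx-B\Bigl(\frac zx\Bigr)\Bigl(\frac yx\Bigr)^{\omega(z/x)}\qquad(N<x\le2N,\ Y<y\le2Y,\ z/x\in\Lambda).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} Let $I\subset\Lambda$ have length $1/\log N$. Define $K$ by the midpoint of $I$, and put $D=KY$. The set $\cP$ of the above triples with $\gcd(x,z)=1$ and $z/x\in I$ has $\asymp N^2Y|I|$ elements. We shall prove that
\begin{equation}\label{eq:pairs}
\#\{(P,P')\in\cP^2\colon|\xi(P)-\xi(P')|\le2\delta\}\ll N^2Y|I|.
\end{equation}
By Cauchy's inequality, the $\delta$-neighbourhood of $\xi(\cP)$ then has measure $\gg|I|$, and it lies within $o(|I|)$ of $I$. So the limsup set occupies a fixed positive proportion of every subinterval of $\Lambda$. It has full measure by the Lebesgue density theorem.

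\textbf{Step 2.} For a pair counted in \eqref{eq:pairs}, put $\lambda=z/x$, $r=x'/x$, $u=x/N$ and $k=zx'-z'x$. We have $z/x-z'/x'\ll K/N^2$, so $k\ll K$. Replacing $B(z'/x')$ and $\omega(z'/x')$ by their values at $\lambda$ changes $\xi(P')$ by $O(K^2N^{-4}\log N)=o(\delta)$. After multiplying by $xx'/K$, we get $|\psi|\le12/D$, where
\begin{gather*}
\psi=\psi_{k,y,y'}=pA-p'A'-k/K,\qquad p=(y/Y)^\omega,\quad p'=(y'/Y)^\omega,\\
A=\beta u^{2-\omega}r,\qquad A'=\beta u^{2-\omega}r^{1-\omega},\qquad \beta=B(\lambda)N^2(Y/N)^\omega/K,
\end{gather*}
and $\omega=\omega(\lambda)$. On $3I$ we have $\beta\asymp1$, and the derivatives of $\beta$ are $\lesssim1$. If $k=0$, then $(x,z)=(x',z')$ and $y-y'\ll1/K$, so $P=P'$.

Let $0\le\chi(\lambda,r)\le1$ equal $1$ on $I\times[1/2,2]$, with support in $3I\times[1/3,3]$ and derivatives $\lesssim1$. Let $w\ge0$ be a fixed smooth function of compact support, equal to $1$ on $[-12,12]$. We bound the pairs with $k\ne0$ by applying Lemma~\ref{lem:matrices} to
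\[
g_k=\chi(\lambda,r)\chi_1(u)\sum_{y,y'}w(D\psi_{k,y,y'}).
\]
Since $\partial\psi/\partial r\asymp1$, the main term is $\ll KN^2|I|Y^2/D=N^2Y|I|$.

\textbf{Step 3.} A derivative of $g_k$ of order $i\le2$ has the form $\sum_{j\le i}D^jG_{k,j}$, where
\[
G_{k,j}=\sum_{y,y'}\chi_{j,y,y'}\,w^{(j)}(D\psi_{k,y,y'}).
\]
The weights $\chi_{j,y,y'}$ are supported in the support of $\chi\chi_1$, and they and their derivatives are $\lesssim1$.

If $\nu=3$, fix $\lambda$ and use $(A,A')$ as coordinates in place of $(r,u)$. This is possible because $\omega>2$. If $\nu=2$, fix $u$ and use $(A,A')=(B(\lambda)r,B(\lambda)/r)$ in place of $(\lambda,r)$. In both cases $p,p'$ are constant, so $\psi$ is affine in the new coordinates.

Consider the inner product of the terms of $G_{k,j}$ with indices $(y,y')$ and $(y_1,y_1')$. It is always $\lesssim1/D$. Put $n=\max\{|y-y_1|,|y'-y_1'|\}$ and $\Theta=pp_1'-p'p_1$. At a point common to both supports,
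\[
\Theta A=(p_1'-p')k/K+O(1/D),\qquad \Theta A'=(p_1-p)k/K+O(1/D).
\]
So if the supports meet and $|k|n$ exceeds a large constant, then $D|\Theta|\gg|k|n$. Taking $(\psi,\psi_1)$ as coordinates, we see that the inner product is $\lesssim D^{-2}|\Theta|^{-1}\ll D^{-1}(|k|n)^{-1}$. If $j\ge1$, one integration by parts in each coordinate gains a further factor $(D\Theta)^{-2}\ll(|k|n)^{-2}$.

For given $(y,y')$ and $n$ there are $O(n+1)$ choices of $(y_1,y_1')$. Hence
\[
\sum_k\|G_{k,0}\|_{(0)}^2\lesssim\sum_k\frac{Y^2}D\Bigl(1+\frac Y{|k|}\Bigr)\lesssim Y+\frac{Y^2}K,\qquad \sum_k\|G_{k,j}\|_{(0)}^2\lesssim Y\quad(j=1,2).
\]
We may therefore take $\Gamma_0^2\lesssim Y+Y^2/K$ and $\Gamma^2\lesssim Y$. The error in Lemma~\ref{lem:matrices} is
\[
\lesssim N(KY)^{(\nu+1)/2}+N^2Y(Y^{-1/2}+K^{-1/2}).
\]
By \eqref{eq:KY}, this is smaller than $N^2Y$ by a power of $N$. This proves \eqref{eq:pairs}.
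\end{proof}

\section{Lemmas IV}\label{sec:IV}
When $a=c$ or $a+b=c$, we can use triples in which $z$ is very close to $x$. The first lemma will serve for $a=c$ and $z=x+1$.

\begin{lemma}\label{lem:ac}
Let $\gamma$ be smooth on $(3/2,2)$, and put $g_y(\theta)=y^\theta\exp\gamma(\theta)$. Let $3/2<\theta_0<2$ and $0<\mu<1/2+\theta_0/7$. In a small enough neighbourhood of $\theta_0$, the measure of the set of $\theta$ with $\|g_y(\theta)-1/2\|>N^{-\mu}$ for all integers $y\in(N,2N]$ tends to $0$.
\end{lemma}
\begin{proof}
Fix $\mu'\in(\mu,1/2+\theta_0/7)$, and put $K=\lceil N^\mu\rceil$ and $H=\lfloor N^{\mu'}\rfloor$. We use only $y\in(N,N+H]$. Let $I$ be an interval of length $1/\log N$ with midpoint $\theta_1$ near $\theta_0$, and put $X=N^{\theta_1}$. Let $\chi$ be a fixed bump function, rescaled so that it equals $1$ on $I$ and is supported in $3I$. By Lemma~\ref{lem:minorant}, it suffices to prove that, for some $\epsilon>0$,
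\begin{equation}\label{eq:var}
\sum_{k,k'\le K}\Bigl|\sum_{y,y'}\int\chi\,e(\Psi)\,d\theta\Bigr|\ll H^2N^{-\epsilon},\qquad \Psi=kg_y-k'g_{y'}.
\end{equation}

\textbf{Step 1.} The terms with $y=y'$ contribute $\lesssim KH$, since $|\Psi'|\gg|k-k'|X$. By symmetry, we may now let $y'=y+j$ with $1\le j<H$. Put $v=\log y$, $\Delta=\log(1+j/y)$ and $T=kjX/N$. Then
\[
\Psi'=kg_y'\,(1-\exp\Omega),\qquad \Omega(\theta)=\log\frac{k'}k+\theta\Delta+\log\Bigl(1+\frac\Delta{v+\gamma'(\theta)}\Bigr),\qquad \Omega'\asymp\frac jN.
\]
If $\Omega$ has no zero in $5I$, then on $3I$ we have $1/\Psi'\lesssim1/T$, and both factors of $\Psi'$ are monotone. Integration by parts bounds the integral by $\lesssim1/T$. These terms contribute $\lesssim KHN/X$.

\textbf{Step 2.} Suppose that $\Omega$ has a zero $\theta^*\in5I$. Then $1\le k-k'\ll kj/N$, so there are $O(T/X)$ possible $k'$ for given $k,j$. In the variable $\tau=(\theta-\theta^*)\log N$, the function $\Psi-\Psi(\theta^*)$ is $T/\log N$ times a function $\psi$ with bounded derivatives and $|\psi'(\tau)|\asymp|\tau|$. By stationary phase \cite[Theorem~7.7.5]{Hormander}, the integral is
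\[
\chi(\theta^*)|\Psi''(\theta^*)|^{-1/2}e(\Phi-1/8)
\]
with an error $\lesssim1/T$, where
\[
\Phi=\Psi(\theta^*)=\frac{kg_y(\theta^*)\Delta}{v+\Delta+\gamma'(\theta^*)}\asymp\frac T{\log N},\qquad \Psi''(\theta^*)=-kg_y'(\theta^*)\Omega'(\theta^*).
\]
The errors contribute $\lesssim KH^2/X$.

\textbf{Step 3.} Fix $k,k',j$ and regard $y$ as a real variable. The equation for $\theta^*$ is
\[
\theta^*+\Delta^{-1}\log\Bigl(1+\frac\Delta{v+\gamma'(\theta^*)}\Bigr)=\Delta^{-1}\log\frac k{k'}.
\]
The second term on the left and its derivatives in $(\theta^*,v)$ are $O(1/\log N)$. The right-hand side has first $v$-derivative $\asymp1$ and bounded higher derivatives, so the same is true of $\theta^*$. In particular, the condition $\theta^*\in5I$ confines $y$ to an interval.

Now $\log\Phi-\theta^*v$ has bounded derivatives in $v$. So the first derivative of $\log\Phi$ in $v$ is $\asymp\log N$, and the next two are $O(\log N)$. It follows that $d^3\Phi/dy^3\asymp TN^{-3}(\log N)^2$. The amplitude $\chi(\theta^*)|\Psi''(\theta^*)|^{-1/2}$ has supremum and total variation $\lesssim T^{-1/2}$. By partial summation and Lemma~\ref{lem:vdc}, the sum over $y$ is
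\[
\lesssim T^{-1/2}\bigl(HT^{1/6}N^{-1/2}+H^{1/2}T^{-1/6}N^{1/2}\bigr).
\]
Multiply by $T/X$, use $T\le H^2X/N$, and sum over $k$ and $j$. The total is
\[
\lesssim H^2\left(\Bigl(\frac{H^{14}}{X^2N^7}\Bigr)^{1/6}+\Bigl(\frac{H^7N}{X^4}\Bigr)^{1/6}\right).
\]
Since $7\mu'<\theta_0+7/2$ and $\theta_0>3/2$, both fractions are bounded by a negative power of $N$ when $\theta_1$ is near $\theta_0$. This proves \eqref{eq:var}.
\end{proof}

\begin{lemma}\label{lem:AP}
Suppose that $a+b=c$. For every small $\epsilon>0$, the pair $(3-\epsilon,\ (11t-10)/6+\epsilon)$ is admissible on $[s,t]$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Put $\beta=\alpha-1$, and consider $P=(z+bh,\ z-ah-r,\ z)$. Write $w=r/h$, $z=\zeta h^2/r$ and $s_n=ab^n+b(-a-w)^n$. The binomial series gives
\begin{equation}\label{eq:binom}
\frac{F_P(\alpha)}{\alpha rz^{\alpha-1}}=-b+\frac{\beta s_2}{2\zeta}+\frac{\beta(\beta-1)s_3}{6\zeta^2}w+\frac{\beta(\beta-1)(\beta-2)s_4}{24\zeta^3}w^2+\cdots.
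\end{equation}
For small $w$, the implicit function theorem gives a zero $\zeta$, analytic in $(\beta,w)$:
\[
\zeta=\frac{\beta s_2}{2b}+\frac{(\beta-1)s_3}{3s_2}w+\frac b\beta\Bigl(\frac{(\beta-1)(\beta-2)s_4}{6s_2^2}-\frac{2(\beta-1)^2s_3^2}{9s_2^3}\Bigr)w^2+O(w^3).
\]
Expanding the $s_n$ in $w$, we find that the corresponding real value of $z$ is
\[
c_1\beta h^2/r+(c_2\beta+c_3)h+(c_4\beta+c_5+c_6/\beta)r+O(r^2/h).
\]
Here the $c_i$ are rational, $c_1>0$, and the error bound also holds for all derivatives in $\beta$. Moreover $c_6$ is the value of $b(3s_2s_4-2s_3^2)/(9s_2^3)$ at $w=0$, which is positive by Cauchy's inequality.

Choose integers $q>0$ and $q'$ with $2c_1q'/q+c_2=0$, and replace $(h,r)$ by $(h+q'r,qr)$ in the definition of $P$. Then $F_P(\alpha)=0$ whenever $z$ equals
\[
g_{h,r}(\beta)=(c_1/q)\beta h^2/r+c_3h+r\psi(\beta)+O(r^2/h),
\]
where $\psi$ is a fixed smooth function with $\psi''>0$.

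\textbf{Step 2.} Put $R=N^{1/6}$ and $K=\lfloor N^{7/6-\epsilon}\rfloor$. We apply Lemma~\ref{lem:minorant}, with a fixed smooth $\chi$, to the $g_{h,r}$ with $h\in(N,2N]$ prime and $r\in(R,2R]$. Their number is $\asymp N^{7/6}/\log N$. The phase $\Psi=kg_{h,r}-k'g_{h',r'}$ satisfies
\[
\Psi'=\frac{c_1}q\Bigl(\frac{kh^2}r-\frac{k'h'^2}{r'}\Bigr)+O(KR),\qquad \Psi''=(kr-k'r')\psi''+O(KR^2/N),
\]
and its higher derivatives are $O(KR)$. By repeated integration by parts, the integral is negligible unless
\begin{equation}\label{eq:near}
kh^2/r-k'h'^2/r'\ll KR.
\end{equation}
If $h=h'$, this forces $kr'=k'r$, as $KR^3=o(N^2)$. By the divisor bound, these terms contribute $\lesssim NKR\le N^{7/3-\epsilon}$.

The fractions $h/h'$ with $h\ne h'$ are distinct and $\gg N^{-2}$ apart. So for given $k,k',r,r'$, only $O(KR^2/k)$ of them satisfy \eqref{eq:near}. By the second derivative test, the integral is $O(|kr-k'r'|^{-1/2})$ unless $kr-k'r'\ll KR^2/N$, in which case we bound it by $O(1)$. The sum of these bounds over $k'$ is $\ll1+KR/N+(K/R)^{1/2}\ll N^{1/2}$. The terms with $h\ne h'$ therefore contribute
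\[
\ll R^2\sum_{k\le K}\frac{KR^2}kN^{1/2}\lesssim N^{7/3-\epsilon}.
\]

\textbf{Step 3.} By Lemma~\ref{lem:minorant}, for all $\beta$ outside a set of measure $o(1)$, some $g_{h,r}(\beta)$ is within $1/K$ of an integer $z$. Since $g_{h,r}'\asymp N^2/R$, the function $F_P$ has a zero within $O(R/(KN^2))=O(N^{-3+\epsilon})$ of $\alpha$. This is (C3). These triples have $z\asymp N^{11/6}$, so (C1) holds. Finally, \eqref{eq:binom} gives $F_P'\ll Rz^{t-1}\log z$, which is (C2).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is trivial for $s\le3$, and it is Proposition~\ref{prop:upper} for $s>3$.

Assume (V). Let $\gamma>\max\{3,s\}$ and $J=(s,\min\{t,\gamma\})$. For a small $\eta>0$, take $\cB$ and $f$ from Proposition~\ref{prop:spacing}, and call the points that remain there \textit{good}. Let $I_0$ be a short closed interval around the value of $f$ at the centre of $\cB$.

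Fix an interval $I\subset I_0$. The region $\cB\cap f^{-1}(I)$ has area $\gg|I|$. So it contains $\gg|I|N^3$ good points once $N$ is large in terms of $I$, and the implied constant does not depend on $I$. Since $\partial f/\partial v\ne0$, an interval of length $N^{-1/2}$ contains $f(P)$ for $O(N^{5/2})$ points $P\in\cQ_N$. Hence $I$ contains $\gg|I|N^{1/2}$ closed intervals of length $N^{-1/2}$, with gaps at least $N^{-1/2}$, each of which contains $f(P)$ for $\gg N^{5/2}$ good points. By Proposition~\ref{prop:spacing}, each of these contains $\gg N^{5/2-3\eta}$ closed intervals of length $N^{-\gamma}$, centred at values $f(P)$ and with gaps at least $N^{-3}$.

Starting from $I_0$, repeat this two-step subdivision along a sequence $N_j$ that grows fast enough. Lemma~\ref{lem:Cantor} applies with
\[
m_{2j-1}\asymp N_{j-1}^{-\gamma}N_j^{1/2},\quad \delta_{2j-1}=N_j^{-1/2},\qquad m_{2j}\asymp N_j^{5/2-3\eta},\quad \delta_{2j}=N_j^{-3}.
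\]
Treating even and odd levels separately, we see that the Cantor set has dimension at least
\[
\min\Bigl\{\frac1{1+6\eta},\ \frac{3-3\eta}\gamma\Bigr\}.
\]
For $\alpha$ in this set and every $j$, some $(x/z,y/z)\in\cQ_{N_j}$ satisfies $|\alpha-f(x/z,y/z)|\le N_j^{-\gamma}$. Then $F_{(x,y,z)}(\alpha)\ll N_j^{\alpha-\gamma}$, and $\alpha<\gamma$. By Lemma~\ref{lem:box}(1), the triple is pairwise distinct and satisfies \eqref{eq:indep} for large $j$. So Lemma~\ref{lem:floor} gives $\alpha\in\cS(s,t)$, unless $\alpha$ is an integer. Now let $\eta\to0$ and $\gamma\to\max\{3,s\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and \ref{thm:ae}]
Fix $\alpha_0>2$. We find admissible pairs on sufficiently short intervals $J$ around $\alpha_0$. In Steps 1 to 3, $\kappa$ is any number greater than $\alpha_0$.

\textbf{Step 1.} Suppose that $a,b,c$ are not all equal. By symmetry we may assume $a\ne c$. Use $\lambda=(a/c)^{1/\alpha}$ as a coordinate on $J$. For $P=(x,y,z)$, the equation $F_P(\alpha)=0$ reads
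\[
z/x=\lambda\bigl(1+(b/a)(y/x)^\alpha\bigr)^{1/\alpha}.
\]
Apply Proposition~\ref{prop:farey} with $\nu=3$, $\omega=\alpha$ and $B=b\lambda/(a\alpha)$. Condition \eqref{eq:KY} holds if
\[
\frac4{2\alpha_0+1}<1-\eta<\frac2{\alpha_0}.
\]
Put $W=(y/x)^{\omega(z/x)}$. For $\lambda=z/x+O(W)$, the right-hand side of the equation is $\lambda+B(z/x)W+O(W^2\log N)$. By the intermediate value theorem and \eqref{eq:KY}, there is a solution $\lambda=\xi(x,y,z)+o(N^{-2-\eta})$. This gives (C3) with $\sigma=2+\eta$. Conditions (C1) and (C2) hold because $y/x\to0$ and $F_P'\ll N^\alpha\log N$. So $\sigma/\kappa$ can be made arbitrarily close to
\begin{equation}\label{eq:r1}
\frac3{\alpha_0}-\frac4{\alpha_0(2\alpha_0+1)}.
\end{equation}

\textbf{Step 2.} Suppose that $a=b=c$, and put $\lambda=2^{1/\alpha}$. For $P=(x+y,x-y,z)$, the equation $F_P(\alpha)=0$ reads
\[
z/x=\lambda+B(\lambda)(y/x)^2+O((y/x)^4),\qquad B=\lambda(\alpha-1)/2.
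\]
We have $d(\log B)/d\alpha=1/(\alpha-1)-(\log2)/\alpha^2>0$. So Proposition~\ref{prop:farey} applies with $\nu=2$ and $K=Y^2$, for every $\eta<2/7$. As in Step~1, $(2+\eta,\kappa)$ is admissible. So $\sigma/\kappa$ can be made arbitrarily close to $16/(7\alpha_0)$.

Theorem~\ref{thm:lower} follows from Steps 1 and 2 and Lemma~\ref{lem:transfer}, on taking $\alpha_0\in(s,t)$ and letting $\alpha_0\to s$.

\textbf{Step 3.} Suppose that $a=c$ and $\alpha_0<3$. (The case $b=c$ is symmetric.) Use $\theta=\alpha/(\alpha-1)\in(3/2,2)$ as a coordinate, and apply Lemma~\ref{lem:ac} to
\[
g_y(\theta)=\bigl(by^\alpha/(a\alpha)\bigr)^{1/(\alpha-1)}.
\]
For $P=(x,y,x+1)$ we have $F_P(\alpha)=by^\alpha-a\alpha(x+1/2)^{\alpha-1}(1+O(x^{-2}))$. This has the sign of $g_y(\theta)-x-1/2+O(1/x)$. So if $|g_y(\theta)-1/2-x|\le N^{-\mu}$, then $F_P$ has a zero within $O(N^{-\mu}/x)$ of $\alpha$, where $x\asymp N^\theta$. Also $y/x\to0$ and $F_P'\ll(y^\alpha+x^{\alpha-1})\log N\ll N^\kappa$ on $J$. Thus any $\sigma<\theta_0+1/2+\theta_0/7$ is allowed, and $\sigma/\kappa$ can be made arbitrarily close to
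\begin{equation}\label{eq:r2}
\frac{23\alpha_0-7}{14\alpha_0(\alpha_0-1)}.
\end{equation}

\textbf{Step 4.} The ratio \eqref{eq:r1} exceeds $1$ for $2<\alpha_0<(5+\sqrt{17})/4$. The ratio \eqref{eq:r2} exceeds $1$ for $2<\alpha_0<(37+\sqrt{977})/28$. If $a+b=c$, Lemma~\ref{lem:AP} gives ratios arbitrarily close to $18/(11\alpha_0-10)$, which exceeds $1$ for $2<\alpha_0<28/11$. So by Lemma~\ref{lem:transfer}, every $\alpha_0\in(2,\alpha^*)$ has a neighbourhood in which \eqref{eq:main} is solvable almost everywhere. This proves Theorem~\ref{thm:ae}.
\end{proof}

\end{document}
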